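# The Reliability of Almost-Fixed-Length Hypothesis Tests Follows from a Single Change of Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short, self-contained proof is given of Lalitha and Javidi's characterization of the type-I and type-II error exponents of almost-fixed-length hypothesis tests. Achievability and the converse both come from one identity, which expresses each hypothesis in terms of a tilted distribution. Beyond this identity, the proof needs only Jensen's inequality and the intermediate value theorem. It uses no large deviations theorem, no method of types and no result on tests with a rejection option. The classical fixed-length trade-off is obtained along the way.

## I. Introduction

A decision maker who must choose between two distributions after $n$ i.i.d. samples faces a trade-off between the two error exponents [1], [2]. The trade-off disappears if only the expected number of samples is limited, as in sequential testing [3]. Lalitha and Javidi [4] introduced an intermediate class, the *almost-fixed-length* tests, which may use more than $n$ samples with probability at most $e^{-\gamma n}$. Their main theorem says that this freedom adds exactly one rectangle to the fixed-length region of exponents.

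The proof in [4] takes the fixed-length theorem as given. Its achievability part distinguishes two ranges of $\gamma$, separated by the Chernoff exponent, and analyzes a two-phase test by Sanov's theorem. Its converse rests on the exponent region of tests with a rejection option. That region is stated without proof, with reference to Grigoryan et al. [5], who use the method of types, and to Sason [6], who uses Cramér's theorem. The extended paper [7] bases its converse on the same two works. More recently, Ji and Regula [8] have studied classical and quantum tests with inconclusive outcomes, including exponentially rare ones.

This paper proves the theorem of [4] without any of these results. Achievability takes four applications of one bound, and it needs neither a comparison of $\gamma$ with the Chernoff exponent nor independence between the phases. The converse examines a single event, that the test has stopped and chosen $H_2$ by time $n$. It does so under a single tilted distribution, which is selected by the intermediate value theorem. As a result, the Neyman–Pearson lemma and the monotonicity and convexity of the trade-off curve are never needed.

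The ingredients have precedents, and the contribution is the short route through them. The two-phase test is that of [4], except that its second phase keeps the first $n$ samples. Lemma 1(a) is Chernoff's bound [9]. Lemma 1(b) is a variant of the bound of Shannon, Gallager and Berlekamp [10, Theorem 5], in which a standard use of Jensen's inequality replaces Chebyshev's inequality. Both parts are proved here. Counting an undecided outcome as an error is a familiar step in work on erasures and rejection [5], [6], [11].

**Notation:** Logarithms are natural, and $D(Q\|P)=\sum_x Q(x)\log\frac{Q(x)}{P(x)}$. A distribution and its i.i.d. extensions share one symbol, and $x^m=(x_1,\dots,x_m)$. The maximum of an empty set is $-\infty$.

## II. Problem Formulation

The samples $X_1,X_2,\dots$ are i.i.d. on a finite set $\mathcal X$, and the hypotheses are
$$H_1: X\sim P_1,\qquad H_2: X\sim P_2 .$$
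The distributions are distinct and strictly positive on $\mathcal X$. A common support is implicit in [4], and the theorem can fail without it (Appendix B).

A *test* consists of a stopping time $\tau$ and a decision based on $X^\tau$. Let $A_i$ be the event that it chooses $H_i$. A pair $(E_1,E_2)$ is *achievable* by a class of tests if, for every $\delta>0$ and all large $n$, the class contains a test with
$$P_1(A_2)\le e^{-(E_1-\delta)n},\qquad P_2(A_1)\le e^{-(E_2-\delta)n}. \tag{1}$$

**Fixed-Length Tests:** These satisfy $\tau\le n$. Their set of achievable pairs is $\mathcal R_{FD}$. It contains every pair with a non-positive coordinate, since a constant decision achieves such a pair.

**$\gamma$-Almost-Fixed-Length Tests:** For $\gamma>0$, these satisfy $\tau\le O(n^l)$ for some fixed $l$, together with
$$P_i(\tau>n)\le e^{-\gamma n},\qquad i\in\{1,2\}. \tag{2}$$
Their set of achievable pairs is $\mathcal R_\gamma$. The endpoint $\gamma=0$, where (2) says nothing, is treated in Appendix B.

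**Definition 1.** For $\lambda\in[0,1]$, let
$$P^{(\lambda)}(x)=\frac{P_1(x)^{1-\lambda}P_2(x)^{\lambda}}{Z_\lambda},\qquad d_i(\lambda)=D(P^{(\lambda)}\|P_i),$$
where $Z_\lambda$ is the normalizing constant.

The functions $d_1,d_2$ are continuous and non-negative, and $d_1(0)=d_2(1)=0$. Both are positive on $(0,1)$, because there $P^{(\lambda)}=P_i$ would force $P_1=P_2$.

**Definition 2.** Let $L(x)=\log\frac{P_1(x)}{P_2(x)}$, and let $\sigma_\lambda^2$ be its variance under $P^{(\lambda)}$. The centered log-likelihood ratio of $m$ samples is
$$W_m(\lambda)=\sum_{j=1}^m L(X_j)-m\big(d_2(\lambda)-d_1(\lambda)\big).$$

## III. Main Results

**Theorem 1** (Lalitha and Javidi [4]). *For every $\gamma>0$,*
$$\mathcal R_\gamma=\mathcal R_{FD}\ \cup\ \big\{(E_1,E_2): E_1\le E_1(\gamma),\ E_2\le E_2(\gamma)\big\},$$
*where*
$$E_1(\gamma)=\max_{\lambda\in[0,1]}\{d_1(\lambda): d_2(\lambda)\ge\gamma\},\qquad E_2(\gamma)=\max_{\lambda\in[0,1]}\{d_2(\lambda): d_1(\lambda)\ge\gamma\}.$$

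Both inclusions follow from the next lemma, which is proved in a few lines in Appendix A.

**Lemma 1.** *Let $\lambda\in[0,1]$ and $m\ge1$.*

*(a) We have*
$$P_1\big(W_m(\lambda)\le0\big)\le e^{-md_1(\lambda)},\qquad P_2\big(W_m(\lambda)\ge0\big)\le e^{-md_2(\lambda)}.$$

*(b) For every $B\subset\mathcal X^m$,*
$$e^{md_1(\lambda)}P_1(B)+e^{md_2(\lambda)}P_2(B^c)\ \ge\ e^{-\sigma_\lambda\sqrt m}.$$

Applied to the fixed-length test that chooses $H_2$ exactly when $W_n(\lambda)\le0$, part (a) gives
$$E_1\le d_1(\lambda)\ \text{ and }\ E_2\le d_2(\lambda)\quad\Longrightarrow\quad(E_1,E_2)\in\mathcal R_{FD}. \tag{3}$$

### A. Achievability: Two Thresholds and a Longer Test

Fixed-length tests satisfy (2), so $\mathcal R_{FD}\subset\mathcal R_\gamma$. It remains to achieve the corner of the rectangle, when the rectangle is non-empty. Let $\lambda$ and $\mu$ attain the two maxima in Theorem 1, so that
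$$d_1(\lambda)=E_1(\gamma),\quad d_2(\lambda)\ge\gamma,\qquad d_2(\mu)=E_2(\gamma),\quad d_1(\mu)\ge\gamma.$$
Fix an integer $K\ge2$ with $Kd_i(\tfrac12)\ge E_i(\gamma)$ for $i\in\{1,2\}$.

**Phase I:** Take $n$ samples. If $W_n(\lambda)\le0$, stop and choose $H_2$. Otherwise, if $W_n(\mu)\ge0$, stop and choose $H_1$. If neither holds, go to Phase II.

**Phase II:** Continue until there are $Kn$ samples in all. Choose $H_2$ if $W_{Kn}(\tfrac12)\le0$, and $H_1$ otherwise.

This test has $\tau\le Kn$. For every $n$, Lemma 1(a) gives
$$
\begin{aligned}
P_1(\tau>n)&\le P_1\big(W_n(\mu)\le0\big)\le e^{-\gamma n},\\
P_2(\tau>n)&\le P_2\big(W_n(\lambda)\ge0\big)\le e^{-\gamma n},\\
P_1(A_2)&\le P_1\big(W_n(\lambda)\le0\big)+P_1\big(W_{Kn}(\tfrac12)\le0\big)\le 2e^{-nE_1(\gamma)},\\
P_2(A_1)&\le P_2\big(W_n(\mu)\ge0\big)+P_2\big(W_{Kn}(\tfrac12)\ge0\big)\le 2e^{-nE_2(\gamma)}.
\end{aligned}
$$
The first two lines are (2). The last two give (1) at every point of the rectangle as soon as $e^{\delta n}\ge2$. This proves the inclusion $\supset$ in Theorem 1. ∎

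### B. Converse: The Decision at Time $n$

**Proposition 1.** *If $(E_1,E_2)\in\mathcal R_\gamma$ and $E_1,E_2>0$, then some $\lambda\in[0,1]$ satisfies*
$$d_1(\lambda)\ge E_1,\qquad d_2(\lambda)\ge\min\{E_2,\gamma\}. \tag{4}$$

*Proof.* Put $b=\min\{E_2,\gamma\}>0$. The continuous function $d_1/E_1-d_2/b$ is non-positive at $0$ and non-negative at $1$, so it vanishes at some $\lambda$. Thus
$$d_1(\lambda)=rE_1,\qquad d_2(\lambda)=rb$$
for some number $r$, and we must show that $r\ge1$.

Given $\delta>0$ and $n$ large, take a test satisfying (1) and (2). The event $B=A_2\cap\{\tau\le n\}$ depends only on $X^n$. Since $B\subset A_2$ and $B^c=A_1\cup\{\tau>n\}$,
$$P_1(B)\le e^{-(E_1-\delta)n},\qquad P_2(B^c)\le e^{-(E_2-\delta)n}+e^{-\gamma n}\le2e^{-(b-\delta)n}.$$
Lemma 1(b) therefore gives, for all large $n$,
$$e^{-\sigma_\lambda\sqrt n}\le e^{-[(1-r)E_1-\delta]n}+2e^{-[(1-r)b-\delta]n}.$$
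If $r<1$, choose $\delta<(1-r)\min\{E_1,b\}$. The right side then decays exponentially in $n$ and the left side does not, a contradiction. ∎

Now let $(E_1,E_2)\in\mathcal R_\gamma\setminus\mathcal R_{FD}$. Both coordinates are positive, so (4) holds for some $\lambda$. If $E_2\le\gamma$, then (4) and (3) would place the pair in $\mathcal R_{FD}$. Hence $E_2>\gamma$, and (4) reads
$$d_1(\lambda)\ge E_1,\qquad d_2(\lambda)\ge\gamma.$$
By the definition of $E_1(\gamma)$, this gives $E_1\le E_1(\gamma)$. Exchanging the two hypotheses, which replaces $\lambda$ by $1-\lambda$ in Definition 1, gives $E_2\le E_2(\gamma)$. This completes the proof of Theorem 1. ∎

The explicit description of $\mathcal R_{FD}$, which [4] quotes from the literature, has also been proved.

**Corollary 1** (Hoeffding [1], Blahut [2]). *A pair of positive exponents lies in $\mathcal R_{FD}$ if and only if $E_1\le d_1(\lambda)$ and $E_2\le d_2(\lambda)$ for some $\lambda\in[0,1]$.*

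*Proof.* Sufficiency is (3). For necessity, use $\mathcal R_{FD}\subset\mathcal R_\gamma$ and Proposition 1 with $\gamma=E_2$. ∎

## IV. Conclusion and Future Work

The almost-fixed-length region follows from the same two elementary bounds as the fixed-length region. The converse never uses the polynomial limit on $\tau$. The test needs only linearly many samples, and its bounds hold for every $n$.

The argument also covers a prescribed limit on the length. This question was raised in [4], and matching bounds for it are reported in [7].

**Corollary 2.** *Fix an integer $K\ge2$. The pairs achievable under (2) and $\tau\le Kn$ form the set $\mathcal R_\gamma\cap K\mathcal R_{FD}$, where $K\mathcal R_{FD}$ is $\mathcal R_{FD}$ scaled by $K$.*

*Proof.* Taking $n=\lfloor m/K\rfloor$ turns such tests into fixed-length tests of length $m$ with exponents $(E_1/K,E_2/K)$. This proves necessity.

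For sufficiency, pairs in $\mathcal R_{FD}$ need no second phase. Any other pair in the intersection is positive and lies in the rectangle. Corollary 1 provides $\nu$ with $Kd_i(\nu)\ge E_i$ for both $i$. The test of Section III-A, with $\nu$ in place of $\frac12$, then satisfies (2) and has errors at most $2e^{-nE_1}$ and $2e^{-nE_2}$. ∎

The choice of $\lambda$ in Proposition 1 relies on the tilted distributions forming a curve. It would be interesting to find an equally short argument for three or more hypotheses.

## Appendix

### A. Proof of Lemma 1

Write $Q=P^{(\lambda)}$, $d_i=d_i(\lambda)$ and $W=W_m(\lambda)$. By Definition 1,
$$\log\frac{P_1}{Q}=\lambda L+\log Z_\lambda,\qquad \log\frac{P_2}{Q}=-(1-\lambda)L+\log Z_\lambda .$$
Under $Q$ the left sides have means $-d_1$ and $-d_2$. Subtracting gives $\mathbb E_Q[L]=d_2-d_1$, so under $Q$ the sum $W$ has mean $0$ and variance $m\sigma_\lambda^2$. Subtract from each of the two equations its mean, sum over the $m$ samples and exponentiate. The result is
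$$e^{md_1}P_1(x^m)=e^{\lambda W}Q(x^m),\qquad e^{md_2}P_2(x^m)=e^{-(1-\lambda)W}Q(x^m). \tag{5}$$

For (a), sum the first equation in (5) over $\{W\le0\}$ and the second over $\{W\ge0\}$. In each case the factor multiplying $Q$ is at most $1$.

For (b), note that both factors are at least $e^{-|W|}$. Sum the first equation over $B$ and the second over $B^c$, and add:
$$e^{md_1}P_1(B)+e^{md_2}P_2(B^c)\ \ge\ \mathbb E_Q\big[e^{-|W|}\big]\ \ge\ e^{-\mathbb E_Q|W|}\ \ge\ e^{-\sqrt{\mathbb E_Q[W^2]}}\ =\ e^{-\sigma_\lambda\sqrt m}.$$
The second and third inequalities are Jensen's. ∎

### B. Boundary Cases

Nothing in this subsection is used in the proof of Theorem 1.

**The endpoint $\gamma=0$:** In [4] the class of tests is defined for $\gamma>0$, while the theorem is worded for $\gamma\ge0$. Section III-A applies unchanged at $\gamma=0$. The converse cannot hold literally there, since (2) is void and a test with $n^2$ samples achieves every pair. The theorem does hold at $\gamma=0$ if (2) is read as $P_i(\tau>n)\to0$, as we now check.

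For achievability, every $\lambda\in(0,1)$ is feasible in both maxima once $\gamma$ is small. By continuity, $E_i(\gamma)\to E_i(0)$ as $\gamma\downarrow0$. Given $\delta$, use the test of Section III-A with a $\gamma>0$ such that $E_i(\gamma)\ge E_i(0)-\delta/2$ for both $i$.

For the converse, let $(E_1,E_2)$ be a positive achievable pair, let $0<\delta<E_2$, and define $B$ as in Proposition 1. Then $P_2(B)\to1$. Take $\lambda=1$, so that $Q=P_2$. Chebyshev's inequality gives $P_2(W_n(1)\ge-\delta n)\to1$. By (5), for large $n$,
$$e^{nd_1(1)}P_1(B)\ \ge\ e^{-\delta n}P_2\big(B\cap\{W_n(1)\ge-\delta n\}\big)\ \ge\ \tfrac12e^{-\delta n}.$$
Hence $E_1\le d_1(1)+2\delta$. Letting $\delta\downarrow0$ gives $E_1\le d_1(1)\le E_1(0)$, and symmetrically $E_2\le d_2(0)\le E_2(0)$. Together with achievability, this also identifies the corner $(E_1(0),E_2(0))$ as the sequential pair $\big(D(P_2\|P_1),D(P_1\|P_2)\big)$.

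**Unequal supports:** Let $P_1=(\frac12,\frac12,0)$, $P_2=(0,\frac12,\frac12)$ and $\gamma=\log2$. Sample until a letter other than the middle one reveals the hypothesis, or until time $n^2$. This test satisfies (2) and errs with probability at most $2^{-n^2}$, so every pair is achievable.

On the other hand, $E_1(\gamma)=E_2(\gamma)=\log2$. A fixed-length test errs under one of the hypotheses on the run of $n$ middle letters, so $\min\{E_1,E_2\}\le\log2$ throughout $\mathcal R_{FD}$. The pair $(1,1)$ is therefore achievable but lies outside the region in Theorem 1. Hence the assumption of a common support cannot be dropped.
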